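\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bze}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\dio}{\mathrm{dio}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

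\begin{document}

\title[Localization with flat pieces by counting]
{Localization for Maryland-type quasiperiodic operators with flat pieces by eigenvalue counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kachkovskiy, Krymski, Parnovski, and Shterenberg on localization and diagonalisation of Maryland-type operators on $\Z^d$ with flat pieces. Double resonances are excluded at all scales at once by counting the eigenvalues that cross a given energy during one period of the phase. The spectral separation hypotheses of the original theorem are not needed, and the flat clusters only have to be bounded in size and three steps apart.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a new proof of the main result of \cite{KKPS}. That result concerns the operators
\begin{equation}
\label{eq_h}
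(H(x)\psi)(\bn)=\ep(\Delta\psi)(\bn)+f(x+\omega\cdot\bn)\psi(\bn),\qquad
(\Delta\psi)(\bn)=\sum_{|\bm-\bn|=1}\psi(\bm),
\end{equation}
on $\ell^2(\Z^d)$, where $\omega$ is Diophantine and $\ep>0$ is small. The $1$-periodic function $f$ is of {\it Maryland type}: on $(-1/2,1/2)$ it is continuous, non-decreasing, and runs from $-\infty$ to $+\infty$. It may be constant on some intervals.

Localization for strictly monotone $f$ was obtained by a KAM scheme in \cite{BLS}, by summing the Rayleigh--Schr\"odinger series in \cite{KPS1}, by iterated Jacobi rotations in \cite{KPS2}, and by multiscale analysis of eigenvalue branches in \cite{CSZ,CSW}. The last three papers assume a quantitative form of strict monotonicity, which rules out flat pieces. For $d=1$ there are non-perturbative methods \cite{JK,K}, recently extended to flat pieces in \cite{JLS}. In arbitrary dimension, one short flat piece was treated in \cite{KPS1}, and the general theorem is due to Kachkovskiy, Krymski, Parnovski, and Shterenberg \cite[Theorem 5.2]{KKPS}. Their proof, the only one known to us, diagonalises a covariant family of moving blocks, estimates the derivatives of the resulting eigenvalues and eigenvectors, and then applies a modification of the convergence theorem of \cite{KPS1}.

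Our main result is Theorem \ref{th_main}. Call a lattice site singular if $f$ fails to be Lipschitz monotone at the corresponding phase. Suppose that the potential is bounded on singular sites, and that they form clusters of diameter at most $D$ at distance at least $3$ from each other. Then, for $\ep$ below a threshold depending only on $d$, $D$, and the Diophantine constants, every $H(x)$ has a basis of uniformly exponentially localized eigenvectors. Moreover, the family $H(x)$ is covariantly conjugate to a diagonal family with a strictly increasing Maryland-type sampling function. This contains \cite[Theorem 5.2]{KKPS}; see Corollary \ref{cor_kkps}. Unbounded clusters remain outside the scope of the method, as they do in \cite{KKPS}.

The proof rests on one observation. Restrict $H(x)$ to a large cube $\Lambda$ and fix an energy $E$. While $x$ makes one turn, $|\Lambda|$ eigenvalues cross $E$, one for each diagonal entry that passes through infinity. A finitely supported approximate eigenvector with energy $E$ has about $|\Lambda|$ translates in $\Lambda$, and each of them accounts for one crossing. So there is no room for a second approximate eigenvector near the first one. This statement (Theorem \ref{th_count}) holds for all $\ep$ and at all scales, and its proof involves no induction. It implies that a solution of $H(x)\psi=E\psi$ cannot have two sharp peaks, and an elementary argument (Lemma \ref{lem_decay}) turns this into exponential decay. We need no Green's function estimates, no iterated conjugations, and no derivatives in $x$.

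Several ingredients come from earlier work. The monotonicity of the eigenvalue counting function up to rank one jumps is the basic tool of \cite{JK,K}, and is also used in \cite{KPS2}. Unique continuation into a cluster, together with the way of avoiding one large value of the potential, is taken from \cite[Section 3]{KKPS}. Deducing localization from the absence of double resonances is the usual plan of multiscale analysis \cite{vDK}, and local maxima of solutions play a central role in \cite{JL}. The integration of Bessel's inequality over the phase in Section 5.3 follows \cite[Section 4]{JK0}; see \cite{Han} for a related use of uniform localization across phases. What appears to be new is Theorem \ref{th_count} and the short passage from it to localization.

\section{Preliminaries: regular points and clusters}
All vectors are real. On $\Z^d$, the symbols $|\cdot|$, $\dist$, $\diam$ refer to the $\ell^1$ norm, and $B(\ba,s)=\{\bn\colon|\bn-\ba|\le s\}$. The standard bases of $\ell^2(\Z^d)$ and $\Z^d$ are $\{e_\bn\}$ and $\{\be_j\}$. With $(T^\bm\psi)(\bn)=\psi(\bn+\bm)$, we have
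\begin{equation}
\label{eq_cov}
H(x+1)=H(x),\qquad H(x+\omega\cdot\bm)=T^{\bm}H(x)T^{-\bm}.
\end{equation}
The conditions (f1), \eqref{eq_dio}, (cl1), (cl2) below are assumed throughout Sections 3--5.

\subsection{Regularity}
The sampling function satisfies the following condition.
\begin{itemize}
\item[(f1)] $f$ is $1$-periodic, continuous and non-decreasing on $(-1/2,1/2)$, and $f(-1/2+0)=-\infty$, $f(1/2-0)=+\infty$.
\end{itemize}
We put $f=\infty$ on $\Z+1/2$. A site with infinite potential is called a {\it pole}. It carries a Dirichlet condition: all vectors under consideration vanish there, and no equation is imposed there. The one exception is that, as in \cite{KKPS}, a pole $\bp$ contributes the eigenvector $e_\bp$ with eigenvalue $\infty$ when we list the eigenvectors of $H(x)$.

A point $y\in(-1/2,1/2)$ is {\it regular} if
\begin{equation}
\label{eq_reg}
|f(z)-f(y)|\ge|z-y|\quad\text{for all }z\in(-1/2,1/2).
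\end{equation}
We extend this notion periodically and declare the points of $\Z+1/2$ regular. All other points are {\it singular}. For a given $x$, a site $\bn$ is regular or singular together with $x+\omega\cdot\bn$. We denote by $Q=Q(x)$ the multiplication by the indicator function of the regular sites.

\subsection{The frequency vector}
We assume that, for some $C_\dio,\tau>0$,
\begin{equation}
\label{eq_dio}
\dist(\omega\cdot\bn,\Z)\ge C_\dio|\bn|^{-\tau}\quad\text{for all }\bn\in\Z^d\setminus\{\bze\}.
\end{equation}
In particular, $C_\dio\le1/2$, and $H(x)$ has at most one pole.

\subsection{Clusters}
Fix $E_\reg>0$ and an integer $D\ge0$. We require the following.
\begin{itemize}
\item[(cl1)] $|f(y)|\le E_\reg$ at every singular point $y$.
\item[(cl2)] For every $x$, the set of singular sites is a union of sets of diameter at most $D$, called {\it clusters}, whose mutual distances are at least $3$.
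\end{itemize}
For a cluster $\cC$, let $\cC^+=\{\bn\colon\dist(\bn,\cC)\le1\}$. The sets $\cC^+$ are pairwise disjoint and have diameter at most $D+2$. We will use the notation
$$
w:=D+3.
$$

\section{Some properties of solutions}
A {\it solution} is a function $\psi\colon\Z^d\to\R$ satisfying $H(x)\psi=E\psi$ pointwise, where $x,E\in\R$. The first lemma shows that it is enough to estimate solutions on regular sites. The size of the constant in it will play no role.

\begin{lem}
\label{lem_unique}
Let $0<\ep<1/(2d)$. There is $C>0$, independent of $x$ and $E$, such that every solution satisfies
$$
|\psi(\bn)|\le C\max\{|(Q\psi)(\bm)|\colon|\bm-\bn|\le D+2\},\qquad \bn\in\Z^d.
$$
\end{lem}
\begin{proof}
Let $\cC$ be a cluster, and let $M$ be the maximum of $|\psi|$ over the sites at distance $1$ or $2$ from $\cC$. These sites are regular, so it suffices to show that $|\psi|\le CM$ on $\cC$.

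Suppose that $|E|>E_\reg+1$, and let $\bn$ maximise $|\psi|$ over $\cC$. By (cl1), the equation at $\bn$ gives $|\psi(\bn)|\le2d\ep\max\{M,|\psi(\bn)|\}$. Hence $|\psi(\bn)|\le M$.

Suppose that $|E|\le E_\reg+1$. The phases of the sites of $\cC^+$ are separated modulo $1$ by $\sigma=C_\dio(D+2)^{-\tau}$. Hence there is $\bp\in\cC^+$ such that the potential on $\cC^+\setminus\{\bp\}$ is bounded by $W=\sup\{|f(y)|\colon|y|\le(1-\sigma)/2\}$. Let $\bn\in\cC$ and $n_1\le p_1$. The equation at $\bn-\be_1\ne\bp$ expresses $\psi(\bn)$ through the values $\psi(\bm)$ with $|\bm-\bn|\le2$ and $m_1<n_1$. The absolute values of the coefficients add up to at most $b=2d+(W+E_\reg+1)/\ep$. Since $n_1$ takes at most $D+1$ values on $\cC$, induction in $n_1$ gives $|\psi(\bn)|\le b^{D+1}M$. For $n_1>p_1$, argue from the other side, using the equation at $\bn+\be_1$.
\end{proof}

Next, a solution can be cut off without any error on singular sites.

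\begin{lem}
\label{lem_cut}
For every $x\in\R$, $\ba\in\Z^d$, and integer $s\ge0$, there is a set $A$ with $B(\ba,s)\subset A\subset B(\ba,s+w-1)$ and the following property. If $H(x)\psi=E\psi$, then $(H(x)-E)\one_A\psi$ is supported on regular sites, and
$$
\|(H(x)-E)\one_A\psi\|\le2d\ep\,(2s+2w+1)^{d/2}\max_{s\le|\bn-\ba|\le s+w}|(Q\psi)(\bn)|.
$$
\end{lem}
\begin{proof}
Let $A$ be the union of $B(\ba,s)$ and all the sets $\cC^+$ that meet it. Each $\cC^+$ lies either in $A$ or in its complement. Therefore both endpoints of an edge leaving $A$ are regular. They also satisfy $s\le|\bn-\ba|\le s+w$, and there are at most $(2s+2w+1)^d$ such sites. Away from the pole, $(H(x)-E)\one_A\psi=\ep[\Delta,\one_A]\psi$. The commutator has entries $\pm1$ on the edges leaving $A$ and zero elsewhere, and its norm is at most $2d$.
\end{proof}

Finally, we recall Shnol's principle \cite{Ber}. Since the potential is unbounded, we include the standard proof.

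\begin{prop}
\label{prop_shnol}
Fix $x$. If, for all $E\in\R$, every polynomially bounded solution belongs to $\ell^2(\Z^d)$, then $H(x)$ has pure point spectrum.
\end{prop}
\begin{proof}
Let $\rho$ be the spectral measure of $e_\bm$, where $\bm$ is not a pole. The projection of $e_\bn$ onto the cyclic subspace of $e_\bm$ equals $g_\bn(H(x))e_\bm$ with a real function $g_\bn$, where $\int g_\bn^2\,d\rho\le1$ and $g_\bm=1$. This projection commutes with $H(x)$, so $\bn\mapsto g_\bn(E)$ is a non-zero solution for $\rho$-a.e.\ $E$. It is polynomially bounded for $\rho$-a.e.\ $E$, because $\sum_\bn(1+|\bn|)^{-d-1}g_\bn^2$ is $\rho$-integrable. Thus $\rho$ is carried by the countable set of eigenvalues.
\end{proof}

\section{Approximate eigenvectors and the counting function}
The following theorem is the core of the paper. It uses only \eqref{eq_dio} and the monotonicity of $f$, and it does not require $\ep$ to be small.

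\begin{thm}
\label{th_count}
Let $x,E\in\R$, $L\ge1$, and $h=C_\dio L^{-\tau}/4$. Let $B\subset\Z^d$ satisfy $\diam B\le L$. Suppose that $\cW$ is a linear space of vectors such that, for every non-zero $u\in\cW$,
\begin{itemize}
\item[(ae1)] $B$ contains the support of $u$ and all sites adjacent to it;
\item[(ae2)] $(H(x)-E)u$ is supported on regular sites;
\item[(ae3)] $\|(H(x)-E)u\|<\frac h2\|Qu\|$.
\end{itemize}
Then $\dim\cW\le1$.
\end{thm}
\begin{proof}
{\it Step 1: making the eigenvectors exact.} We use a construction familiar from residual bounds in numerical linear algebra. By (ae3), $Q$ is injective on $\cW$. Let $\Pi$ be the orthogonal projection onto $Q\cW$, and define an operator $Y=Y\Pi$ by $YQu=(H(x)-E)u$ for $u\in\cW$. Then $\|Y\|<h/2$. By (ae2), $\langle YQu,Qv\rangle=\langle(H(x)-E)u,v\rangle$ for $u,v\in\cW$, so $\Pi Y$ is symmetric. Hence
$$
K:=Y+Y^*(1-\Pi)=Y+Y^*-\Pi Y
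$$
is a symmetric matrix supported on the regular sites of $B$, and
\begin{equation}
\label{eq_K}
\|K\|<h,\qquad (H(x)-E-K)\cW=0.
\end{equation}

{\it Step 2: placing translates of $\cW$ in a large cube $\Lambda$.} For $\theta\in\R^\Lambda$, consider the quadratic form
$$
q_\theta(u)=\ep\langle\Delta u,u\rangle+\sum_{\bn\in\Lambda}(f(\theta_\bn)-E)u(\bn)^2,
$$
defined on those $u\in\ell^2(\Lambda)$ that vanish wherever $f(\theta_\bn)=\infty$. For $t\in\R$, write $q_t$ for the form with $\theta_\bn=t+\omega\cdot\bn$.

Fix $t$. Call $\bm\in\Z^d$ {\it active} if $B+\bm\subset\Lambda$ and $x-\omega\cdot\bm$ is congruent modulo $1$ to a point $x_\bm\in[t+h,t+4h]$. Let $a(t)$ be the number of active $\bm$. If $\bm\ne\bm'$ are active, then $\dist(\omega\cdot(\bm-\bm'),\Z)\le3h$, and so $|\bm-\bm'|>L$ by \eqref{eq_dio}. Thus the sets $B+\bm$ with active $\bm$ are disjoint, and we can define
$$
\theta_\bn=\begin{cases}
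x_\bm+\omega\cdot\bn,&\bn\in B+\bm,\ \bm\text{ active},\\
t+h+\omega\cdot\bn,&\text{at all other sites of }\Lambda.
\end{cases}
$$
At every site,
\begin{equation}
\label{eq_margin}
(t+\omega\cdot\bn)+h\le\theta_\bn\le(t+5h+\omega\cdot\bn)-h.
\end{equation}
Let $\widetilde K$ and $\widetilde\cW$ be the direct sums of $T^{-\bm}KT^{\bm}$ and of $T^{-\bm}\cW$ over the active $\bm$. Let $\widetilde Q$ be the projection onto the sites where $\theta_\bn$ is regular. Then $\widetilde K=\widetilde Q\widetilde K\widetilde Q$, $\|\widetilde K\|<h$, and $\widetilde Q$ is injective on $\widetilde\cW$. For active $\bm$, the potential $f(\theta_\bn)$ on $B+\bm$ is a translate of the potential of $H(x)$ on $B$. By (ae1) and \eqref{eq_K}, $\widetilde\cW$ therefore lies in the kernel of the form
$$
q(u):=q_\theta(u)-\langle\widetilde Ku,u\rangle.
$$

{\it Step 3: comparing $q$ with $q_t$ and $q_{t+5h}$.} Let $\nu(\cdot)$ be the largest dimension of a subspace on which a form is negative definite, and let $N(t)=\nu(q_t)$. Define $\kappa(y)=j$ for $y\in(j-1/2,j+1/2]$, $j\in\Z$, and put
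$$
Z_-=\{\bn\in\Lambda\colon\kappa(t+\omega\cdot\bn)\ne\kappa(\theta_\bn)\},\quad
Z_+=\{\bn\in\Lambda\colon\kappa(\theta_\bn)\ne\kappa(t+5h+\omega\cdot\bn)\}.
$$
These are the sites where the potential passes through infinity. With $P(t)=\sum_{\bn\in\Lambda}\kappa(t+\omega\cdot\bn)$, we have $|Z_-|+|Z_+|\le P(t+5h)-P(t)$.

If $u$ is in the domain of $q$ and vanishes on $Z_-$, then it is in the domain of $q_t$. The monotonicity of $f$, \eqref{eq_reg}, and \eqref{eq_margin} give
$$
q_t(u)\le q_\theta(u)-h\|\widetilde Qu\|^2\le q(u)-(h-\|\widetilde K\|)\|\widetilde Qu\|^2.
$$
Consider the direct sum of $\widetilde\cW$ and a maximal negative subspace of $q$. On it, $q(u)\le0$, with equality only for $u\in\widetilde\cW$, where $\widetilde Q$ is injective. So the right hand side is negative definite on this sum, and
$$
N(t)\ge\nu(q)+\dim\widetilde\cW-|Z_-|.
$$
Similarly, if $u$ is in the domain of $q_{t+5h}$ and vanishes on $Z_+$, then it is in the domain of $q$, and $q(u)\le q_\theta(u)+h\|\widetilde Qu\|^2\le q_{t+5h}(u)$. Hence $\nu(q)\ge N(t+5h)-|Z_+|$. Altogether,
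\begin{equation}
\label{eq_flow}
a(t)\dim\cW\le N(t)-N(t+5h)+P(t+5h)-P(t).
\end{equation}

{\it Step 4: averaging in $t$.} The functions $N(t)$ and $P(t)-|\Lambda|t$ are bounded, piecewise monotone, and $1$-periodic. So the integral of the right hand side of \eqref{eq_flow} over $[0,1]$ is $5h|\Lambda|$. Each $\bm$ with $B+\bm\subset\Lambda$ is active on a set of $t\in[0,1]$ of measure $3h$. Therefore
$$
3h\dim\cW\cdot\#\{\bm\colon B+\bm\subset\Lambda\}\le5h|\Lambda|.
$$
Letting $\Lambda$ grow, we obtain $\dim\cW\le5/3$.
\end{proof}

Let $\psi$ be a solution and $\varphi=|Q\psi|$. For an integer $s\ge0$ and $\eta>0$, call a site $\ba$ an {\it $(s,\eta)$-peak} if $\varphi(\ba)>0$ and
$$
\varphi(\bn)\le\eta\,\varphi(\ba)\quad\text{whenever}\quad s\le|\bn-\ba|\le s+w.
$$

\begin{cor}
\label{cor_peaks}
Let $\alpha=\tau+d/2$ and $c_0=2^{-\tau-4}C_\dio/d$. If $\ba$ and $\bb$ are $(s,\eta)$-peaks of the same solution and $|\ba-\bb|>2(s+w)$, then $\ep\eta|\ba-\bb|^{\alpha}\ge c_0$.
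\end{cor}
\begin{proof}
Let $\cW$ be spanned by the cut-offs of $\psi$ around $\ba$ and $\bb$ from Lemma \ref{lem_cut}. The balls $B(\ba,s+w)$ and $B(\bb,s+w)$ are disjoint. Hence $\dim\cW=2$, and
$$
\|(H(x)-E)u\|\le2d\ep\eta|\ba-\bb|^{d/2}\|Qu\|,\qquad u\in\cW,
$$
where $Qu\ne0$ for $u\ne0$. Conditions (ae1) and (ae2) hold with $B$ the union of the two balls and $L=2|\ba-\bb|$. Thus (ae3) must fail, which gives $2d\ep\eta|\ba-\bb|^{d/2}\ge C_\dio(2|\ba-\bb|)^{-\tau}/8$.
\end{proof}

\section{Localization and diagonalisation: the general theorem}
\subsection{From peaks to exponential decay}
For $k\ge0$, let
$$
\mu_k=1+2^{-k},\qquad s_k=2^kw,\qquad L_k=6\cdot4^kw.
$$
Then $(\mu_k-\mu_{k+1})L_k=3s_k$ and $L_k\ge2(s_k+w)$. Since $e^{-s_k}L_{k+1}^\alpha\to0$, we can choose $\ep_0=\ep_0(d,D,C_\dio,\tau)\in(0,1/(2d))$ such that
\begin{equation}
\label{eq_ep0}
\ep_0\,e^{6w-s_k}L_{k+1}^\alpha\le c_0\quad\text{for all }k\ge0.
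\end{equation}

\begin{lem}
\label{lem_decay}
Let $0<\ep<\ep_0$, let $\psi\ne0$ be a polynomially bounded solution, and let $\varphi=|Q\psi|$. There is a site $\ba$ such that $\varphi(\bn)\le e^{4w}\varphi(\ba)e^{-|\bn-\ba|}$ for all $\bn$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_unique}, $\varphi\not\equiv0$. For $\mu>0$, let
$$
X_\mu=\{\ba\colon\varphi(\bk)\le e^{\mu|\bk-\ba|}\varphi(\ba)\text{ for all }\bk\in\Z^d\}.
$$
These sets increase with $\mu$, and $\varphi>0$ on them. For a given $\bn$, the function $\bk\mapsto\varphi(\bk)e^{-\mu|\bn-\bk|}$ tends to zero at infinity, and so attains its maximum at some $\bm$. The triangle inequality shows that $\bm\in X_\mu$. Thus,
\begin{equation}
\label{eq_envelope}
\text{for every $\bn$ there is $\bm\in X_\mu$ with }\ \varphi(\bn)\le\varphi(\bm)e^{-\mu|\bn-\bm|}.
\end{equation}

We claim that {\it no two points of $X_{\mu_k}$ are at a distance lying in $(2w,L_k]$.} Every point of $X_{\mu_0}=X_2$ is a $(0,e^{2w})$-peak, and $\ep e^{2w}L_0^\alpha<c_0$ by \eqref{eq_ep0}. So the claim for $k=0$ follows from Corollary \ref{cor_peaks}.

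Assume the claim for $k$. Let $\ba\in X_{\mu_{k+1}}$ and $s_k\le|\bn-\ba|\le s_k+w$. By \eqref{eq_envelope}, there is $\bm\in X_{\mu_k}$ with
$$
\varphi(\bn)\le\varphi(\ba)\exp\bigl(\mu_{k+1}|\bm-\ba|-\mu_k|\bn-\bm|\bigr).
$$
Both $\ba$ and $\bm$ lie in $X_{\mu_k}$, which leaves two cases.
\begin{itemize}
\item If $|\bm-\ba|\le2w$, then $|\bn-\bm|\ge s_k-2w$, and the exponent is at most $6w-s_k$.
\item If $|\bm-\ba|>L_k$, we use $|\bn-\bm|\ge|\bm-\ba|-(s_k+w)$. The exponent is at most $2(s_k+w)-(\mu_k-\mu_{k+1})L_k=2w-s_k$.
\end{itemize}
Hence every point of $X_{\mu_{k+1}}$ is an $(s_k,e^{6w-s_k})$-peak. By Corollary \ref{cor_peaks} and \eqref{eq_ep0}, the distance between two such points cannot lie in $(L_k,L_{k+1}]$. It cannot lie in $(2w,L_k]$ either, since $X_{\mu_{k+1}}\subset X_{\mu_k}$. The claim is proved.

As $X_1\subset X_{\mu_k}$ for all $k$, we get $\diam X_1\le2w$. Fix $\ba\in X_1$. For $\bm\in X_1$, we have $\varphi(\bm)\le e^{2w}\varphi(\ba)$ and $|\bn-\bm|\ge|\bn-\ba|-2w$. It remains to apply \eqref{eq_envelope} with $\mu=1$.
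\end{proof}

\subsection{The main theorem}
\begin{thm}
\label{th_main}
Assume {\rm(f1)}, \eqref{eq_dio}, {\rm(cl1)}, {\rm(cl2)}, and let $0<\ep<\ep_0(d,D,C_\dio,\tau)$. The following hold with a constant $C$ independent of $x$.
\begin{enumerate}
\item For every $x\in\R$, the spectrum of $H(x)$ is pure point and simple. Each unit eigenvector $\psi$ has a centre $\ba\in\Z^d$ such that
\begin{equation}
\label{eq_ule}
|\psi(\bn)|\le Ce^{-|\bn-\ba|},\qquad\bn\in\Z^d.
\end{equation}
\item There are a function $F$, satisfying {\rm(f1)} and strictly increasing on $(-1/2,1/2)$, and unitary operators $U(x)$ such that
$$
U(x)^{-1}H(x)U(x)=\diag\{F(x+\omega\cdot\bn)\colon\bn\in\Z^d\},\qquad x\in\R.
$$
The family $U(x)$ obeys the covariance relations \eqref{eq_cov}, and $|U(x)_{\bn\bm}|\le Ce^{-|\bn-\bm|}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of part $(1)$]
By Lemmas \ref{lem_decay} and \ref{lem_unique}, every polynomially bounded solution satisfies $|\psi(\bn)|\le C|\psi(\ba)|e^{-|\bn-\ba|}$ for some $\ba$. This gives \eqref{eq_ule}, and Proposition \ref{prop_shnol} gives pure point spectrum.

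Suppose that $\mathcal E$ is a two-dimensional space of eigenvectors with eigenvalue $E\in\R$. By Lemma \ref{lem_unique}, $Q$ is injective on $\mathcal E$. Take the set $A$ from Lemma \ref{lem_cut} with $\ba=\bze$. There are $c,C'>0$ such that, for all large $s$ and all $\psi\in\mathcal E$,
$$
\|Q\one_A\psi\|\ge c\|\psi\|,\qquad\|(H(x)-E)\one_A\psi\|\le C's^{d/2}e^{-s}\|\psi\|.
$$
For large $s$, the space $\cW=\one_A\mathcal E$ contradicts Theorem \ref{th_count} with $B=B(\bze,s+w)$ and $L=2(s+w)$.
\end{proof}

This completes the proof of Anderson localization. Part (2) is a soft consequence of part (1) and the continuity of $f$.

\subsection{Continuous branches and the diagonalisation}
We regard eigenvalues as points of the circle $\R\cup\{\infty\}$. Let $G_0(x)=\diag\{(f(x+\omega\cdot\bn)-i)^{-1}\}$, with the entry $0$ at a pole. By (f1), $G_0(x)$ is norm continuous in $x$. Since $2d\ep<1$, so is
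$$
G(x)=\sum_{j\ge0}(-\ep G_0(x)\Delta)^jG_0(x).
$$
This operator is $(H(x)-i)^{-1}$, extended by zero at the pole, and it has the same eigenvectors as $H(x)$. A {\it branch} is a continuous map $y\mapsto(\lambda(y),\psi_y)$, defined on $\R$, where $\psi_y$ is a unit eigenvector of $H(y)$ with eigenvalue $\lambda(y)$.

\begin{lem}
\label{lem_branch}
Every unit eigenvector of every $H(x)$ lies on a branch.
\end{lem}
\begin{proof}
The set $\mathcal K=\{u\colon|u(\bn)|\le Ce^{-|\bn|}\text{ for all }\bn\}$ is compact in $\ell^2(\Z^d)$, so orthonormal systems in it have bounded size. Hence, in the eigenbasis $\{\chi_j\}$ of any $H(y)$, only boundedly many vectors share a centre. If $\psi$ is a unit eigenvector of $H(x)$, then \eqref{eq_ule} gives $\sum_j|\langle\psi,\chi_j\rangle|\le C_1$, with $C_1$ independent of $x,y,\psi$. Since $\sum_j\langle\psi,\chi_j\rangle^2=1$, some $\chi=\pm\chi_j$ satisfies $\langle\psi,\chi\rangle\ge1/C_1$. By \eqref{eq_ule}, the distance between the centres of $\psi$ and $\chi$ is uniformly bounded.

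We claim that $\|\psi-\chi\|\to0$ as $|x-y|\to0$, uniformly in all choices. Otherwise, take a sequence of counterexamples. By \eqref{eq_cov}, we may assume that $\psi\in\mathcal K$ and $x\in[0,1]$. By compactness and the continuity of $G$, a subsequence converges to two distinct unit eigenvectors of the same operator with a positive inner product. This contradicts simplicity.

Choose $\delta>0$ such that $\|\psi-\chi\|<1/2$ whenever $|x-y|\le\delta$. Distinct unit eigenvectors of $H(y)$ are at least $\sqrt2$ apart. So, for such $y$, exactly one of them lies within $1/2$ of $\psi$, and by the claim it depends continuously on $y$. Its eigenvalue is continuous because $G$ is. Continuing in steps of length $\delta$, we obtain a branch.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th_main}$, part $(2)$]
Each element of the dense group $\Gamma=\Z+\omega\cdot\Z^d$ has a unique representation $\gamma=j+\omega\cdot\bm$. If $(\lambda,\psi)$ is a branch, then so is its translate $y\mapsto(\lambda(y+\gamma),T^{-\bm}\psi_{y+\gamma})$. Branches have the following three properties.

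\smallskip\noindent
(br1) {\it Two branches whose eigenvalues agree at one point coincide everywhere, up to the sign of the eigenvector.} Indeed, the inner product of their eigenvectors is continuous and, by simplicity, takes only the values $0,\pm1$.

\smallskip\noindent
(br2) {\it The lift $\tilde\lambda\colon\R\to\R$ of $\lambda$ to the universal cover of the circle is strictly monotone.} Otherwise it has a local extremum, possibly non-strict, at some point $c$. For every small positive $\gamma\in\Gamma$, the function $\tilde\lambda(y+\gamma)-\tilde\lambda(y)$ then has a zero in $[c-\gamma,c]$. By (br1), $T^{-\bm}\psi_{c+\gamma}=\pm\psi_c$. As $\gamma\to0$, we have $\psi_{c+\gamma}\to\psi_c$ and $|\bm|\to\infty$. So the left hand side tends to zero weakly, which is impossible.

\smallskip\noindent
(br3) {\it If $\lambda$ is injective on an interval $J$, then $|J|\le1$. Equality holds if, for every $x$, all eigenvalues of $H(x)$ belong to $\lambda(J\cap(x+\Gamma))$.} Indeed, the vectors $T^{-\bm}\psi_{x+\gamma}$ with $x+\gamma\in J$ are eigenvectors of $H(x)$ with distinct eigenvalues. Bessel's inequality for $e_\bze$ gives
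$$
\sum_{j\in\Z,\ \bm\in\Z^d}\one_J(x+j+\omega\cdot\bm)\,\psi_{x+j+\omega\cdot\bm}(-\bm)^2\le1,
$$
with equality if these vectors form a basis. The integral of the left hand side over $x\in[0,1]$ is $\int_J\|\psi_y\|^2\,dy=|J|$.

\smallskip
Now let $(F,\psi)$ be the branch with $F(-1/2)=\infty$ and $\psi_{-1/2}=e_\bze$. By (br2) and (br3), the eigenvalue $\lambda$ of any branch makes a full turn around the circle on every interval of length $2$. In particular, it takes the value $\infty$. This can only happen at a point $-1/2+\gamma$ with $\gamma\in\Gamma$, and then $\lambda(\cdot+\gamma)=F$ by (br1). By Lemma \ref{lem_branch}, all eigenvalues of $H(x)$ therefore belong to $F(x+\Gamma)$.

Let $-1/2+\gamma_0$ be the first point to the right of $-1/2$ at which $F=\infty$. By the same argument, $\gamma_0\in\Gamma$ and $F$ is $\gamma_0$-periodic. Also, $F$ is injective on $J=[-1/2,-1/2+\gamma_0)$. The equality case of (br3) gives $\gamma_0=1$. Thus $F$ is $1$-periodic and maps $(-1/2,1/2)$ homeomorphically onto $\R$. The equation at $\bze$ gives $|F(y)-f(y)|\,|\psi_y(\bze)|\le2d\ep$, and $\psi_y(\bze)\to1$ as $y\to-1/2$. Hence $F(-1/2+0)=-\infty$, so $F$ is increasing and satisfies (f1).

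Restrict $y\mapsto\psi_y$ to $[-1/2,1/2)$, extend it $1$-periodically, and set
$$
U(x)e_\bm=T^{-\bm}\psi_{x+\omega\cdot\bm}.
$$
These are unit eigenvectors of $H(x)$ with eigenvalues $F(x+\omega\cdot\bm)$, and each eigenvalue of $H(x)$ occurs exactly once. So $U(x)$ is unitary and diagonalises $H(x)$. Covariance follows from the definition. Finally, the vectors $\psi_y$, $y\in[-1/2,1/2)$, form a precompact set. Their centres are therefore bounded, and \eqref{eq_ule} gives the bound on $U(x)_{\bn\bm}$ after increasing $C$.
\end{proof}

\section{Particular cases of Theorem \ref{th_main}}
\subsection{The theorem of Kachkovskiy, Krymski, Parnovski, and Shterenberg}
The setting of \cite[Theorem 5.2]{KKPS} consists of a Diophantine vector $\omega$, a finite set $S\subset\Z^d$, a box $R\supset S$, and a number $r=r(S)$ provided by the theorem. Put
$$
S'=S\cup(S+\be_1),\qquad R_0=R\cap(R+\be_1),\qquad R'=R\cup(R+\be_1).
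$$
Its hypotheses (1)--(4), with condition (gen4) on disjointness of the moving blocks, include the following.
\begin{itemize}
\item[(h1)] $f$ satisfies (f1) and is $C_\reg$-regular at every $y$ with $|f(y)|\ge E_\reg$.
\item[(h2)] $\dist(S',\Z^d\setminus R_0)\ge r$.
\item[(h3)] For every $x$, the sites $\bn$ such that $f$ is not $C_\reg$-regular at $x+\omega\cdot\bn$ are covered by a family of translates $S'+\bm$, for which the sets $R'+\bm$ are pairwise disjoint. Poles count as regular.
\end{itemize}
We need only one part of the definition of $C_\reg$-regularity at $y$ \cite[Section 2.1]{KKPS}: all derivative numbers of $f$ are at least $1$ on the interval $\{z\in(-1/2,1/2)\colon|f(z)-f(y)|<2\}$.

The conclusion of that theorem is that, for small $\ep$ and all $x$, the operator $H(x)$ has Anderson localization and is unitarily equivalent to an operator whose perturbation series converges. The latter refers to the Rayleigh--Schr\"odinger series of an operator
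\begin{equation}
\label{eq_class}
V+\ep\Phi^1+\ep^2\Phi^2+\ldots,
\end{equation}
where $V$ is a quasiperiodic potential and $\Phi^j$ are quasiperiodic hopping matrices of finite range, all of which may depend on $\ep$.

\begin{cor}
\label{cor_kkps}
Both conclusions of \cite[Theorem 5.2]{KKPS} hold under \eqref{eq_dio} and {\rm(h1)--(h3)} alone, with $r=2$ and with $\ep_0$ depending only on $d$, $\diam S$, $C_\dio$, and $\tau$.
\end{cor}
\begin{proof}
If $f$ is $C_\reg$-regular at $y$, then \eqref{eq_reg} holds. This follows from the derivative bound when $|f(z)-f(y)|<2$, and from $|z-y|<1$ otherwise. Hence (h1) implies (cl1).

By (h2) with $r=2$, the set $S'$ and all its neighbours lie in $R_0\subset R'$. So the translates $S'+\bm$ in (h3) have disjoint $1$-neighbourhoods, that is, their mutual distances are at least $3$. Intersecting them with the set of singular sites, we obtain (cl2) with $D=\diam S+1$.

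Part (1) of Theorem \ref{th_main} now gives Anderson localization for all $x\in\R$. Part (2) conjugates $H(x)$ covariantly to an operator \eqref{eq_class} with the Maryland-type sampling function $F$ and with all $\Phi^j=0$. Since $F$ is strictly increasing, the diagonal entries are distinct. The perturbation series is therefore well defined, and it converges because it reduces to its leading term.
\end{proof}

\begin{rem}
The statement in \cite{KKPS} does not specify the equivalent operator. The proof there produces a partially diagonalised one, and uses its series to finish the diagonalisation. Theorem \ref{th_main} produces the finished diagonalisation directly. We make no claim about the series of that intermediate operator.
\end{rem}

\begin{rem}
We have not used the simplicity of the block spectra, which is condition (gen3) of \cite{KKPS}, or the eigenvalue separation in hypothesis (5) there. The same proof gives the version with several types of blocks \cite[Corollary 5.4]{KKPS}, since (cl2) does not restrict the shapes of the clusters.
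\end{rem}

\subsection{Examples with one interval}
Let $f$ satisfy (f1), let $\omega$ satisfy \eqref{eq_dio}, and suppose that all singular points lie in $I+\Z$, where $I\subset(-1/2,1/2)$ is a closed interval. For instance, $f$ may be constant on $I$ and satisfy $f'\ge1$ outside of $I$. Then (cl1) holds, and only (cl2) has to be checked.

\vskip2mm
{\noindent\bf Example 1:} Let $d=1$, $0<\omega<1/2$, and $|I|+2\omega<1$. An orbit $x+n\omega$ stays in $I+\Z$ for at most $|I|/\omega+1$ consecutive steps, and then spends at least two steps outside. So Theorem \ref{th_main} applies. In contrast with \cite[Theorem 6.1]{KKPS}, the length of the flat piece may be a multiple of $\omega$.

\vskip2mm
{\noindent\bf Example 2:} Let $d$ be arbitrary. Suppose that, for some integer $D\ge0$, we have $\dist(\omega\cdot\bn,\Z)>|I|$ whenever $|\bn|\in\{D+1,D+2\}$. Then no two singular sites are at distance $D+1$ or $D+2$. Hence a chain of singular sites with steps of length at most $2$ stays within distance $D$ of its starting point. The classes of sites joined by such chains satisfy (cl2), and Theorem \ref{th_main} applies.

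\end{document}
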